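\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\quad\large Theorem}
\newtheorem{lemma}[theorem]{\quad\large Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Nt}{\widetilde{\cal N}}

\begin{document}
\title{Three Cumulants of a Sampling Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\par {\bf Abstract.} Gnedin's sampling formula with harmonic numbers belongs to an infinite-dimensional
family of regenerative composition structures, derived from subordinators whose L\'evy density behaves like
$1/y$ at the origin. We show that exactly three parameters of this family remain observable when the order
of the parts is erased. The laws of the frequencies are mutually absolutely continuous if the first three
cumulants of the subordinators agree, and are mutually singular otherwise.

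\vskip0.5cm

\par {\bf 1 Introduction.} A {\it composition structure} is a sequence of probability laws on the compositions
$\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n=1,2,\ldots$ which agree with one another when balls are removed at random
from a row of boxes with occupancy numbers $\lambda_j$. Every such structure is obtained by throwing uniform points at a
random open subset of $[0,1]$, the {\it paintbox}, and listing from left to right the numbers of points caught by
its intervals \cite{RCS}. If the order of the boxes is not recorded we get a {\it partition structure}.
Then only the lengths of the intervals matter \cite{Kingman}. Ranked in decreasing order, they are called the {\it frequencies}.

\par Let $(S_t)$ be a driftless subordinator with L\'evy measure $\nu$, and take for the paintbox the
complement to the closed range of $1-e^{-S_t}$. This yields a {\it regenerative} composition structure \cite{GP}.
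Its sampling formula is the product $\prod_j q(\Lambda_j:\lambda_j)$, where $\Lambda_j=\lambda_j+\ldots+\lambda_\ell$
and $q(n:\cdot)$ is the distribution on $\{1,\ldots,n\}$ with
$$q(n:r)\ \propto\ \binom nr\int_0^\infty(1-e^{-y})^re^{-(n-r)y}\,\nu(\dd y).$$
Gnedin \cite{TSF} raised the problem of finding small parametric families among composition structures, and described
three regenerative ones. These are the ordered Ewens formula of Donnelly and Joyce \cite{DoJo},
Pitman's formula for the Bessel bridge \cite{Bernoulli}, and
\begin{equation}\label{g}
g(\lambda)=\frac{n!}{[\theta]_n}\prod_{j=1}^\ell\frac1{\lambda_j\,h_\theta(\Lambda_j)}\,,\qquad
\nu(\dd y)=\frac{e^{-\theta y}}{1-e^{-y}}\,\dd y\,.
\end{equation}
Here $[\theta]_n$ is the rising factorial and $h_\theta(n)=\sum_{i=0}^{n-1}(\theta+i)^{-1}$.

\par A small family can stand for a large one if the remaining members differ from it only by a density,
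since no sample, however large, then tells them apart with certainty. So one would like to know which laws of frequencies are
equivalent (mutually absolutely continuous) and which are singular. For the Ewens-Pitman partitions, which
underlie the first two formulas, the answer is classical. The Ewens laws are singular for distinct $\theta$, because
the number of parts grows like $\theta\log n$, while the $(\alpha,\theta)$-laws with the same $\alpha\in(0,1)$ are all
equivalent \cite{PY}.

\par For $g$ and its relatives the question seems not to have been settled. Gnedin and Pitman \cite{GP} showed that the
partition structure determines $\nu$ up to a factor, so the family of laws is infinite-dimensional.
Gnedin, Pitman and Yor \cite{GPY} proved that for subordinators resembling the gamma process the number of parts is
asymptotically normal, with leading terms of the mean and the variance expressed through the first two cumulants of $S_1$.
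This was extended in \cite{BG,GI} and complemented by a law of the iterated logarithm in \cite{IJ}.
These results describe particular statistics, and leave open what else an unordered sample contains.

\par We show that it contains the third cumulant and nothing more. The result is stated in Section 2.
Section 3 recovers the three cumulants from the frequencies, and Sections 4--6 prove absolute continuity.
The second part adapts two known devices: Kakutani's use of Hellinger distance for product measures \cite{Kakutani},
and the comparison of mixtures with matching moments by an orthogonal expansion, familiar from statistical
lower bounds \cite{WY}.

\vskip0.5cm

\par {\bf 2 The dichotomy.} Throughout we assume that, for some $c,C>0$,
\begin{equation}\label{class}
\nu(\dd y)=k(y)\frac{\dd y}y\,,\quad k(0)=1,\quad \log k\ \mbox{is Lipschitz on }[0,\infty),\quad k(y)\le Ce^{-cy}.
\end{equation}
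The condition $k(0)=1$ only fixes the time scale, which has no effect on the paintbox. The class contains (\ref{g}) and
the gamma subordinators $k(y)=e^{-\theta y}$, for all $\theta>0$. Let $P_\nu$ be the law of the frequencies, and let
$$\kappa_r=\int_0^\infty y^r\,\nu(\dd y)\,,\qquad m=\kappa_1\,.$$
For $g$ we have $\kappa_r=r!\sum_{i\ge0}(\theta+i)^{-r-1}$. A hat will mark the objects associated with a second measure $\hat\nu$.
Constants $c,C$ may change from line to line and may depend on $\nu$ and $\hat\nu$.

\vskip0.5cm
\begin{theorem}\label{main}
Let $\nu$ and $\hat\nu$ satisfy {\rm(\ref{class})}. The laws $P_\nu$ and $P_{\hat\nu}$ are equivalent if
$$\kappa_1=\hat\kappa_1\,,\qquad\kappa_2=\hat\kappa_2\,,\qquad\kappa_3=\hat\kappa_3\,,$$
and are singular otherwise.
\end{theorem}
\vskip0.5cm

\par The frequencies are determined by the infinite sample, and given the frequencies the law of the sample
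does not involve $\nu$. Hence the ratio of the two unordered sampling formulas, evaluated at the observed partition of $n$,
converges almost surely to a positive finite limit in the first case and to zero in the second.
A functional of $\nu$ can therefore be estimated consistently from the partition only if it is a function of
$\kappa_1,\kappa_2,\kappa_3$.

\par With the order retained the situation is quite different. The paintbox reveals the range of $S$, and counting its gaps
gives $\nu/m$ by the law of large numbers. So distinct measures in (\ref{class}) always have singular paintboxes.

\par The equivalence classes are labelled by the positive triples with $\kappa_2^2<\kappa_1\kappa_3$.
The inequality is Cauchy-Schwarz, and every such triple is attained by adding a smooth compactly supported density to a gamma L\'evy density
with large $\theta$. Each class is infinite-dimensional. For instance, multiply the L\'evy measure in (\ref{g}) by
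$1+\varepsilon zp(z)$, where $z=1-e^{-y}$, $\varepsilon$ is small, and $p$ is any polynomial with
$$\int_0^1p(z)(1-z)^{\theta-1}\log^r(1-z)\,\dd z=0\,,\qquad r=1,2,3.$$
This gives a new explicit sampling formula whose frequencies have a law equivalent to that for $g$.

\par The following heuristic, not used in the proofs, explains the number three. Near a large level $x$, the negative logarithms
of the frequencies resemble a Poisson process whose intensity is the time needed by $S$ to reach $x$.
On a stretch of length $l$, fluctuations of the intensity contribute $l^{3/2}$ to the count and Poisson noise contributes $(xl)^{1/2}$.
Thus $S$ is seen with resolution $l=\sqrt x$. A change of $\kappa_r$ moves the law of an increment over such a stretch
by a squared Hellinger distance of order $l^{2-r}$. Summing over the stretches gives $\int^\infty x^{(1-r)/2}\dd x$, which diverges just for $r\le3$.

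\vskip0.5cm

\par {\bf 3 Recovery of three cumulants.} Let $\Xi$ be the collection of negative logarithms of the frequencies.
A jump $\Delta$ of $S$ at time $t$ contributes the point $S_{t-}+\eta$, where $\eta=-\log(1-e^{-\Delta})$.
The image of $\nu$ under $\Delta\mapsto\eta$ has density $\varphi(\eta)=k(\Delta)(e^\Delta-1)/\Delta$.
It is integrable near $0$ and equals $1+O(e^{-\eta})$ at infinity. Put
$$b=\int_0^\infty(\varphi(\eta)-1)\,\dd\eta\,.$$
For a function $G$ write $G_j(x)=G((x-j^2)/j)$, with derivatives always taken before rescaling.
Fix a smooth function $\chi$ supported in $(0,1)$ and define
$$Z_j=j^{-3/2}\sum_{x\in\Xi}\chi''_j(x)\,.$$

\begin{theorem}\label{recover}
As $J\to\infty$, the following limits hold in $L^1$:
\begin{eqnarray*}
\frac1J\sum_{j\le J}Z_j^2&\to&\frac1{\kappa_1}\int(\chi'')^2+\frac{\kappa_2}{\kappa_1^3}\int(\chi')^2,\\
\frac1{\log J}\sum_{j\le J}\frac{Z_j^3}{\sqrt j}&\to&\frac{\kappa_1\kappa_3-3\kappa_2^2}{\kappa_1^5}\int(\chi')^3.
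\end{eqnarray*}
\end{theorem}
\vskip0.5cm

{\it Proof.} Let $\Nt$ be the compensated Poisson process of the jumps of $S$, and $M_t=S_t-mt$.
In this proof $O(\cdot)$ bounds the norm in every $L^p$, $p<\infty$, and $\Ot(\cdot)$ allows an extra power of $\log j$.
We use Burkholder's inequality and three standard consequences of the exponential tail of $\nu$.
The time spent by $S$ in an interval of length $a\ge1$ is $O(a)$, the jump across a given level is $O(1)$, and the
passage time over $j^2$ is $j^2/m+O(j)$.

\par For smooth $G$ supported in $(0,1)$ we claim that
\begin{equation}\label{occ}
\int_0^\infty G_j(S_t)\,\dd t=\frac jm\int G-\frac1m\int_0^\infty G_j(S_{t-})\,\dd M_t+O(j^{-1/2}).
\end{equation}
Indeed, Taylor expansion of a primitive of $G_j$ along the jumps of $S$ gives
$$j\int G=m\int G_j(S_t)\,\dd t+\int G_j(S_{t-})\,\dd M_t+\frac1{2j}\sum_tG_j'(S_{t-})\Delta_t^2+O(1/j).$$
The sum equals $\kappa_2\int G'_j(S_t)\dd t+O(\sqrt j)$. It is thus $O(j)$, which proves (\ref{occ}) with error $O(1)$.
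This weaker formula, applied to $G'$, shows that the sum is in fact $O(\sqrt j)$, and (\ref{occ}) follows.

\par The compensator of $j^{3/2}Z_j$ is
$$\int_0^\infty\!\!\int_0^\infty\chi_j''(S_t+\eta)\varphi(\eta)\,\dd\eta\,\dd t
=-j\int\chi_j'(S_t)\,\dd t+b\int\chi_j''(S_t)\,\dd t+O(1).$$
Apply (\ref{occ}) to both integrals, noting that $\int\chi'=\int\chi''=0$. We get $Z_j=A_j+B_j+\Ot(1/j)$, where
\begin{eqnarray*}
A_j&=&j^{-3/2}\iint\chi_j''(S_{t-}+\eta)\,1(\eta>\log^2j)\,\dd\Nt,\\
B_j&=&m^{-1}j^{-1/2}\iint\chi_j'(S_{t-})\,\Delta\,1(\eta\le\log^2j)\,\dd\Nt.
\end{eqnarray*}
The indicators cost $\Ot(1/j)$ in $A_j$, and less than any power of $1/j$ in $B_j$.
Their purpose is to make the predictable supports of the integrands of $A_1,B_1,A_2,B_2,\ldots$ pairwise disjoint. This holds
because the intervals $[j^2,j^2+j]$ are disjoint, $\eta>0$, and $\log^2j$ increases.
Write $R_j$ for any integral with respect to $\Nt$ which is $O(1)$ and whose predictable integrand vanishes outside the
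supports for $A_j$ and $B_j$. Such terms are orthogonal for different $j$.

\par Let $X=A_j+B_j=\iint\xi\,\dd\Nt$, and let $\langle X\rangle$ be the terminal value of its predictable quadratic variation.
It\^o's formula and integration by parts give
\begin{equation}\label{ito}
X^2=\langle X\rangle+R_j\,,\qquad X^3=3X\langle X\rangle+\iint\xi^3\,\nu(\dd\Delta)\,\dd t+R_j\,.
\end{equation}
The estimate of the passage time gives $\langle A_j\rangle=m^{-1}\int(\chi'')^2+O(1/j)$.
By (\ref{occ}) with $G=(\chi')^2$,
$$\langle B_j\rangle=\kappa_2m^{-3}\int(\chi')^2-j^{-1/2}V_j+O(1/j),$$
where
$$V_j=\kappa_2m^{-3}j^{-1/2}\iint\chi_j'(S_{t-})^2\,\Delta\,1(\eta\le\log^2j)\,\dd\Nt.$$
Since $\langle X\rangle=\langle A_j\rangle+\langle B_j\rangle$, the first limit follows. Next, (\ref{occ}) with $G=(\chi')^3$ gives
\begin{eqnarray*}
XV_j&=&\langle B_j,V_j\rangle+R_j\ =\ \kappa_2^2m^{-5}\int(\chi')^3+R_j+O(j^{-1/2}),\\
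\iint\xi^3\,\nu(\dd\Delta)\,\dd t&=&j^{-1/2}\kappa_3m^{-4}\int(\chi')^3+O(1/j).
\end{eqnarray*}
A constant multiple of $X$ is itself a term $R_j$. Substituting in (\ref{ito}) we obtain
$$Z_j^3=j^{-1/2}\left(\kappa_3m^{-4}-3\kappa_2^2m^{-5}\right)\int(\chi')^3+R_j+\Ot(1/j).$$
The variance of $\sum_{j\le J}j^{-1/2}R_j$ is $O(\log J)$, whence the second limit. $\Box$

\vskip0.5cm

\par Two functions $\chi$ with different ratios $\int(\chi'')^2/\int(\chi')^2$ determine $\kappa_1$ and $\kappa_2$.
A function with $\int(\chi')^3\neq0$ then determines $\kappa_3$. Along a subsequence the limits hold almost surely under both
$P_\nu$ and $P_{\hat\nu}$. This proves the singularity part of Theorem \ref{main}.

\vskip0.5cm

\par {\bf 4 Blocks.} By a {\it block of duration} $T$ we mean the part of the paintbox produced by $S$ during $[0,T]$.
We read it in reversed time $u=T-t$, and measure the lengths in units of $e^{-S_T}$, the length left over at time $T$.
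The block is then a configuration $\gamma=\{(u_i,p_i)\}$ of times and {\it masses}, and
$$R(u)=1+\sum_{u_i\le u}p_i$$
is the exponential of a subordinator with L\'evy measure $\nu$. Put $Y=\log R(T)=S_T$, and write $a\gamma$ for the
configuration with all masses multiplied by $a$.

\par A mass $p$ arrives at rate $e^{\psi(\Delta)}\dd u\,\dd p/p$, where
$$\Delta=\log\left(1+\frac p{R(u-)}\right),\qquad\psi(\Delta)=\log\frac{k(\Delta)(1-e^{-\Delta})}\Delta\,.$$
By (\ref{class}), $\psi$ is Lipschitz and $\psi(0)=0$. Let $\Pi$ be the $\sigma$-finite measure on configurations under which
the masses $p\le1$ form a Poisson process with intensity $\dd u\,\dd p/p$, and the finitely many masses $p>1$
are governed by $\sum_r(\dd u\,\dd p/p)^{\otimes r}/r!$.

\par Compare the block with the Poisson process obtained by freezing $R$ at the value $1$. Along every path the two jump rates differ by a measure
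of finite variation, whose total mass at time $u$ is $\log R(u-)$ by Frullani's integral.
Girsanov's theorem for jump processes \cite[Chapter III]{JS} therefore shows that $\gamma$ has the strictly positive density
\begin{equation}\label{dens}
D(\gamma)={\rm const}\cdot\exp\left(\sum_i\psi(\Delta_i)-\int_0^T\log R(u)\,\dd u\right)
\end{equation}
with respect to $\Pi$. The density of $a\gamma$ is given by the same formula, with the same constant and with $R(0)=a$.

\par Suppose a mass $\dd p$ is added at time $u$, whether to an existing point, to a new point, or to $R(0)$.
The jump of $\log R$ at $u$ grows by at most $\dd p/R(u)$, and the later jumps decrease in total by at most the same amount. Hence
\begin{equation}\label{grad}
|\dd\log D|\le(C+I(u))\,\frac{\dd p}{R(u)}\,,\qquad I(u)=\int_u^T\frac{R(u)}{R(v)}\,\dd v\le T.
\end{equation}
For fixed $u$ the variable $I(u)$ is stochastically smaller than $\int_0^\infty e^{-S_t}\dd t$. The $r$th moment of this integral is
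$r!/(\Phi(1)\cdots\Phi(r))$, where $\Phi$ is the Laplace exponent \cite{BY}.
Since $\Phi$ is unbounded, $I(u)$ has all exponential moments, uniformly in $u$ and $T$.

\par Now cut the time axis into pieces of durations $T_j\ge1$. This gives independent blocks $\gamma_j$, and the frequencies
are the masses of
\begin{equation}\label{glue}
\bigcup_{j\ge1}e^{-(Y_1+\ldots+Y_j)}\gamma_j\,.
\end{equation}
The masses of a block determine its $Y_j$ exactly. We need to relax this constraint.
Let $U_j$ be independent variables with density $e^{-|u|}/2$, let $\sum\delta_j^2\le1/2$, and put
$$\Yt_j=Y_j+\delta_jU_j\,.$$
Replace $Y_j$ by $\Yt_j$ in (\ref{glue}) and normalise the masses to have sum one. Let $\widetilde P$ be the law of the resulting frequencies.

\vskip0.5cm
\begin{lemma}\label{jitter}
{\rm (i)} The total variation distance between $\widetilde P$ and $P_\nu$ is at most $C(\sum\delta_j^2)^{1/2}$.

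{\rm (ii)} Suppose that finitely many initial blocks are drawn from $\hat\nu$ in place of $\nu$, and that their masses
are multiplied by a constant before the normalisation. Then the law of the frequencies is absolutely continuous with respect to $P_\nu$.
\end{lemma}
\vskip0.5cm

{\it Proof.} We first bound the relative entropy of $e^v\gamma$ with respect to $\gamma$. By scaling it equals $-\E\zeta$, where $\zeta$ is the
logarithm of the ratio of the densities of $e^{-v}\gamma$ and $\gamma$, evaluated at $\gamma$.
Integrating (\ref{grad}) over $R(0)$ gives
$$|\zeta|\le C(e^{|v|}-1)(1+I(0)).$$
For $|v|\le1$ use $-\E\zeta=\E(e^\zeta-1-\zeta)\le\E\zeta^2e^{|\zeta|}$, and for $|v|>1$ use $-\E\zeta\le\E|\zeta|$.
In both cases the entropy is at most $C(\cosh v-1)$, uniformly in $T$.

\par In the perturbed configuration, write the total mass of the blocks $j,j+1,\ldots$ as
$\exp(v_j-\Yt_1-\ldots-\Yt_{j-1})$. Then
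$$e^{v_j}=\sum_{i\ge j}w_{ji}\exp\Big(-\sum_{l=j}^i\delta_lU_l\Big),\qquad w_{ji}=e^{-(Y_j+\ldots+Y_{i-1})}(1-e^{-Y_i}).$$
The weights $w_{ji}$ sum to one over $i$ and are independent of the $U_l$. By Jensen's inequality and
$\E\cosh\sum\delta_lU_l=\prod(1-\delta_l^2)^{-1}$,
$$\E\cosh v_j-1\le2\sum_{l\ge j}\delta_l^2\ \E\sum_{i\ge l}w_{ji}\le2\sum_{l\ge j}\delta_l^2\,e^{-\Phi(1)(l-j)}.$$

\par The normalised configuration is exactly (\ref{glue}) built from the blocks $\gamma_j^*=e^{-v_{j+1}}\gamma_j$.
The variable $v_{j+1}$ and all the later $\gamma_i^*$ are functions of $(\gamma_i,U_i)_{i>j}$, hence are independent of $\gamma_j$.
Apply the chain rule for entropy to $(\gamma^*_j)_{j\le N}$ in decreasing order of $j$, and let $N\to\infty$.
The relative entropy of $(\gamma_j^*)$ with respect to $(\gamma_j)$ is seen to be at most
$$C\sum_j(\E\cosh v_{j+1}-1)\le C\sum_j\delta_j^2\,.$$
Pinsker's inequality gives (i).

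\par In (ii), the sequence of those $\gamma_j^*$ which come after the altered blocks still has finite relative entropy.
Given the later blocks and all the $U_i$, each of the remaining $\gamma_j^*$ is a fixed multiple of a $\hat\nu$-block,
so it has a density with respect to $\Pi$. Since $D>0$, the law of the whole sequence $(\gamma_j^*)$ is absolutely continuous
with respect to the law of independent $\nu$-blocks. $\Box$

\vskip0.5cm

\par {\bf 5 A block hidden in noise.} From now on $\nu$ and $\hat\nu$ have the same $\kappa_1,\kappa_2,\kappa_3$.
We compare a $\nu$-block and a $\hat\nu$-block of the same large duration $T$. Put
$$L=\lceil\log^2T\rceil,\qquad H=3L\sqrt T,\qquad\delta=T^{-9/10},\qquad\Yt=Y+\delta U.$$
A quantity is {\it negligible} if it is $O(T^{-a})$ for every $a$, and $\Ot(\cdot)$ now allows a power of $\log T$.

\par Let $\beta=0$ for $\nu$ and $\beta=\hat b-b$ for $\hat\nu$. To a mass $p$ created at time $t=T-u$ we assign the {\it position}
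$$x=\Yt+\beta-\log p=\beta+\delta U+S_{t-}+\eta\,.$$
Call the point {\it near} if $x\le\tau(t):=\lceil mt+H\rceil$, and {\it far} otherwise. Let $\Theta$ be the set of positions
of the near points, and let $W=(-\lceil|\hat b-b|\rceil-1,\ \tau(T)]$.

\par The pair $(\Yt,\gamma)$ has density $D(\gamma)\,e^{-|y-Y|/\delta}/(2\delta)$ at $\Yt=y$. By (\ref{grad}), adding a mass $\dd p$ at time $u$
changes the logarithm of this joint density by at most
\begin{equation}\label{grad2}
\left(\frac{C+I(u)}{R(u)}+\frac1{\delta R(T)}\right)\dd p\le CT\,\frac{\dd p}{R(u)}\,.
\end{equation}

\begin{lemma}\label{far}
Up to a negligible error in total variation, the far points $(t,x)$ form a Poisson process of unit intensity on
$\{0\le t\le T,\ x>\tau(t)\}$, independent of $\Yt$ and of the near points.
\end{lemma}
\vskip0.5cm

{\it Proof.} Outside an event of negligible probability we have $\delta|U|\le1$ and $\sup_t|S_t-mt|\le L\sqrt T/4$,
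and the jumps with $\eta>L\sqrt T$ have sum less than $1/2$. Every far point then comes from such a jump.
So the function $R^\circ$ built from the near points alone is at least $R/2$, and
$$|\Yt-mT|\le L\sqrt T/2\,,\qquad\log R^\circ(u)\ge mu-L\sqrt T\quad\mbox{for all }u.$$
Condition on values of $\Yt$ and of the near points which satisfy these two inequalities. Throughout the far region we then have
$p/R^\circ(u)\le e^{-L\sqrt T}e^{\tau(t)-x}$. By (\ref{grad2}), the conditional density of the far points with respect to the Poisson law is
proportional to $e^\zeta$, where
$$|\zeta|\le CTe^{-L\sqrt T}\,\Sigma\,,\qquad\Sigma=\sum_ie^{\tau(t_i)-x_i}.$$
Under the Poisson law $\E e^{a\Sigma}\le e^{2aT}$ for $0\le a\le1$. Hence $\E|e^\zeta-1|$ is negligible. $\Box$

\vskip0.5cm

\par The next lemma is the core of the argument. For measures $P,P'$ write
${\rm Hel}^2(P,P')=\int(\sqrt{\dd P}-\sqrt{\dd P'})^2$.

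\vskip0.5cm
\begin{lemma}\label{hide}
Let $N_\sigma$ be a Poisson process on $W$ of constant intensity $\sigma\ge cT^{8/3}$, independent of the block.
The laws of $(\Yt,\,\Theta\cup N_\sigma)$ for $\nu$ and for $\hat\nu$ satisfy
$${\rm Hel}^2=\Ot(T^{-53/30}).$$
\end{lemma}
\vskip0.5cm

{\it Proof.} Let $f$ be the density of $\Yt$, and $w=f+\hat f$. There are four steps.

\par {\it Step 1: bounds on the correlation functions.} Call the intervals $(i,i+1]$, $i\in{\mathbb Z}$, cells.
Let $\cal Z$ record $\Yt$, the far points, and the time and the cell of every near point.
Let $\cal G$ be the event, determined by $\cal Z$, that
\begin{itemize}
\item[(a)] $\Theta\subset W$, each cell holds at most $CH$ near points, and at most $CL^2$ near points lie in $(-\infty,L]$;
\item[(b)] for every placement of the near points within their cells, $\sup_uI(u)\le CL$ and $|\Yt-Y|\le2$.
\end{itemize}
For large enough $C$ the complement of $\cal G$ has negligible probability. To see this for (a), note that given $U$ the points of a fixed cell arrive in
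time with bounded intensity, because $\varphi-1$ is integrable. Outside a negligible event, near points can arrive in this cell only during a
fixed time interval of length $O(H)$, and can arrive in $(-\infty,L]$ only before time $CL$.
For (b), use $I(u)\le1+I(\lceil u\rceil)$ and the exponential moments of $I$, and note that moving the points within their cells changes $R$ by a
factor at most $e$.

\par Given $\cal Z$ in $\cal G$, the positions of the near points have a density on the product of their cells.
By (\ref{grad2}), its logarithmic derivative in $x_i$ is at most $C+I(u_i)+p_i/(\delta R(T))$ in absolute value.
This is always $O(1/\delta)$, and it is $O(L)$ if $x_i>L$, because $p_i/R(T)=O(e^{-x_i})$.
A probability density on a unit interval with logarithmic derivative bounded by $B$ is itself bounded by $B+1$.
These bounds hold conditionally on all the other positions, so the joint density of any $r$ positions is bounded by their product.

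\par Let $\rho_r(y,x_1,\ldots,x_r)$ be the density of the measure
$$\E\Big[1_{\cal G}\,1(\Yt\in\dd y)\sum1(X_1\in\dd x_1,\ldots,X_r\in\dd x_r)\Big],$$
where the sum is over ordered $r$-tuples of distinct points of $\Theta$. Define $A(x)=CLH$ for $x>L$ and $A(x)=CL^2/\delta$ for $x\le L$.
We have shown that
\begin{equation}\label{sup}
\rho_r(y,x_1,\ldots,x_r)\le f(y)\,A(x_1)\cdots A(x_r).
\end{equation}
On $\cal G$ there are $\Ot(T^{3/2})$ near points, so $\sum_{x\in\Theta}A(x)\le Q$ for a constant $Q=\Ot(T^2)$.
Integrating (\ref{sup}) against $\rho_r$ gives
\begin{equation}\label{L2}
\int\rho_r^2\,\dd x_1\cdots\dd x_r\le f(y)^2Q^r.
\end{equation}
If $x_1$ is restricted to $x_1\le L$, one factor $Q$ may be replaced by $\Ot(1/\delta)$.
The same bounds hold for $\hat\rho_r$, with $\hat f$ in place of $f$.

\par {\it Step 2: orthogonal expansion.} Let $F(y,\cdot)$ be the density of $(\Yt,\Theta\cup N_\sigma)$, restricted to $\cal G$,
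with respect to the product of $\dd y$ and the law of $N_\sigma$. Let $\E_\sigma$ denote expectation under this Poisson law, and ${\cal I}_r$
the multiple Wiener-It\^o integrals \cite{LP}. Then
$$F=\sum_{r\ge0}\frac{{\cal I}_r(\rho_r)}{r!\,\sigma^r}\,,$$
the sum being finite. Indeed, for bounded $a(x)$ both sides have the same inner product, namely $\sum_r\int\rho_r\,a^{\otimes r}/r!$,
with the exponential vector $e^{-\sigma\int a}\prod_{x\in N_\sigma}(1+a(x))$.
By the isometry for multiple integrals,
\begin{equation}\label{fock}
\int\E_\sigma\frac{(F-\hat F)^2}w\,\dd y=\sum_{r\ge0}\frac{d_r}{r!\,\sigma^r}\,,\qquad
d_r=\iint\frac{(\rho_r-\hat\rho_r)^2}w\,\dd x\,\dd y\,.
\end{equation}

\par To pass to the Hellinger distance we show that $F+\hat F$ is seldom much smaller than $w$.
The values of $y$ with $\rho_0+\hat\rho_0<w/2$ form a set of negligible $w$-measure. Fix any other $y$.
Split $N_\sigma$ into $M=\lfloor\sigma/Q\rfloor$ independent Poisson processes of intensity $\sigma/M\ge Q$.
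The version of $(F+\hat F)/w$ for noise of this smaller intensity has mean at least $1/2$, and by (\ref{L2}) it has second moment at most $e$.
By symmetry, $(F+\hat F)/w$ itself is the conditional expectation, given $N_\sigma$, of the average of $M$ independent copies of that variable
(this is Hoeffding's device for $U$-statistics \cite{Hoeffding}).
For $X\ge0$ we have $\E e^{-aX}\le\exp(-a\E X+a^2\E X^2/2)$. So Jensen's and Markov's inequalities bound the probability that $F+\hat F<w/4$
by $e^{-cM}$, which is negligible.

\par Where $F+\hat F<w/4$, use $(\sqrt F-\sqrt{\hat F})^2\le w$. Elsewhere use $(\sqrt F-\sqrt{\hat F})^2\le4(F-\hat F)^2/w$.
It follows that, up to a negligible term, ${\rm Hel}^2$ is at most a constant times (\ref{fock}).
By (\ref{L2}) the terms with $r\ge3$ contribute
\begin{equation}\label{tail}
O\left((Q/\sigma)^3\right)=\Ot(T^{-2}).
\end{equation}
It remains to estimate $d_0$, $d_1$ and $d_2$.

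\par {\it Step 3: local estimates.} Let $f_s$ be the density of $S_s$, and let $\Psi$ be the Legendre transform of the cumulant generating function of $S_1$.
The saddlepoint approximation \cite{Daniels} states that, as $s\to\infty$, uniformly for $x/s$ in a neighbourhood of $m$,
$$f_s(x)=\sqrt{\frac{\Psi''(x/s)}{2\pi s}}\;e^{-s\Psi(x/s)}\,(1+O(1/s)).$$
This is the Edgeworth expansion of an exponentially tilted density at its mean. It applies because $\nu$ has an exponential tail and dominates
$c\,\dd y/y$ near $0$, so that the tilted characteristic functions decay uniformly like a power.
The equality of three cumulants gives $\Psi(v)-\hat\Psi(v)=O((v-m)^4)$ and $\Psi''(v)-\hat\Psi''(v)=O((v-m)^2)$.

\par Call $x$ {\it typical} for $s$ if $|x-ms|\le2L\sqrt s$. For $L^5\le s\le T$, atypical values of $S_s$ have negligible probability.
For typical $x$ and $|a|\le4L$,
\begin{equation}\label{local}
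\hat f_s(x)=f_s(x)\left(1+\Ot(1/s)\right),\qquad f_s(x+a)=f_s(x)\left(1+\Ot(s^{-1/2})\right).
\end{equation}
In particular, for all $s\le T$ the total variation distance between $S_s$ and $\hat S_s$ is $\Ot(1/(1+s))$.
Let $f_{t,T}(x,y)=f_t(x)f_{T-t}(y-x)$ be the density of $(S_t,S_T)$. Suppose $s=\min(t,T-t)\ge L^5$,
$x$ is typical for $t$, and $y-x$ is typical for $T-t$. Then the convexity of $\Psi$ gives
\begin{equation}\label{bridge}
f_{t,T}(x,y)\le Cs^{-1/2}f_T(y).
\end{equation}
When using these estimates we condition on $U$, with $\delta|U|\le1$. This only translates $x$ and $y$, and the average of $f_T(y-\delta U)$ over such $U$ is at most $f(y)$.

\par {\it Step 4: the terms $r=0,1,2$.} We use the following elementary fact. If $a=a_1+a_2$ and $|a|\le Bw$ for a constant $B$, then
$a^2\le4a_1^2+2|a||a_2|$, and so
\begin{equation}\label{split}
\int\frac{a^2}w\le4\int\frac{a_1^2}w+2B\int|a_2|\,.
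\end{equation}
We take $a=\rho_r-\hat\rho_r$, with $B$ supplied by (\ref{sup}). Errors of negligible total mass are put in $a_2$ without further mention.
In particular the indicator of $\cal G$ can be dropped, since the moments of the number of near points grow polynomially in $T$.

\par For $r=0$, (\ref{local}) allows $|a_1|\le\Ot(1/T)\,w$. Hence
\begin{equation}\label{d0}
d_0=\Ot(T^{-2}).
\end{equation}

\par Put $X_t=\delta U+S_t$. Call a point $(t,x)$ {\it minor} if $x>X_t+L$, and {\it major} otherwise.
A minor point has $p/R(u-)=O(e^{-L})$, so by (\ref{grad2}) its insertion changes the joint density by a factor negligibly different from $1$.
By the Mecke formula for $\Pi$, the minor near points at time $t$ therefore contribute to $\rho_1(y,x)\,\dd y$, per unit time,
\begin{equation}\label{minor}
1(x\le\tau(t))\ {\mathbb P}(X_t<x-L,\ \Yt\in\dd y).
\end{equation}
We may restrict this to $|x-mt|\le2H$. Let $s=\min(t,T-t)$. For $s\ge L^5$, (\ref{local}) shows that the densities (\ref{minor}) for $\nu$ and
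$\hat\nu$ differ by at most $\Ot(1/s)\,w(y)$. For $s<L^5$ they trivially differ by at most $w(y)$.

\par Major points come from the jumps with $\eta\le L-\beta+O(e^{-L})$. Up to a negligible error their rate is $L+b$ for $\nu$, and is
$L-\beta+\hat b=L+b$ for $\hat\nu$. This coincidence is the reason for the shift $\beta$.
By the Mecke formula for the jumps of $S$, their contribution at time $t$ is the law of $(X_t+\beta+\eta,\ \Yt+\Delta)$, integrated over these jumps.
We may assume $\Delta\le L$. For $s\ge L^5$ and typical arguments, which automatically satisfy $|x-mt|\le H$, (\ref{local}) shows that in
both models the contribution has density
$$(L+b)\,f_{t,T}(x,y)\left(1+\Ot(s^{-1/2})\right).$$
By (\ref{bridge}) the difference is again at most $\Ot(1/s)\,w(y)$. The major points at times with $s<L^5$ have total mass $\Ot(1)$, and we put them in $a_2$.

\par Thus for $r=1$ we have $\int|a_2|=\Ot(1)$ and
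$$|a_1(y,x)|\le\Ot(1)\,w(y)\int_0^T\frac{1(|x-mt|\le2H)}{1+\min(t,T-t)}\,\dd t\,.$$
The last integral is $\Ot(1)$ for each $x$, and its integral over $x$ is $\Ot(H)$. With $B=\Ot(1/\delta)$, (\ref{split}) gives
\begin{equation}\label{d1}
d_1=\Ot(H)+\Ot(1/\delta)=\Ot(T^{9/10}).
\end{equation}

\par For $r=2$ a bound on the total mass of $|\rho_2-\hat\rho_2|$ suffices. The expected number of major points is $\Ot(T)$, so the pairs which
include a major point have mass $\Ot(T^{5/2})$. Pairs of minor points at times $t<t'$ contribute, as in (\ref{minor}),
$$1(x\le\tau(t),\,x'\le\tau(t'))\ {\mathbb P}(X_t<x-L,\ X_{t'}<x'-L,\ \Yt\in\dd y).$$
Here $x$ and $x'$ may be confined to intervals of length $4H$. The difference between the two models therefore has mass
$$\Ot(H^2)\left(\frac1{1+t}+\frac1{1+t'-t}+\frac1{1+T-t'}\right),$$
which integrates over $t<t'$ to $\Ot(T^2)$. On the region $x_1,x_2>L$ apply (\ref{split}) with $a_1=0$ and $B=\Ot(T)$.
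On its complement use the sentence following (\ref{L2}). This gives
\begin{equation}\label{d2}
d_2=\Ot(T^{7/2})+\Ot(Q/\delta)=\Ot(T^{7/2}).
\end{equation}

\par Inserting (\ref{tail}), (\ref{d0}), (\ref{d1}) and (\ref{d2}) in (\ref{fock}) we find
$${\rm Hel}^2=\Ot\left(T^{-2}+T^{9/10-8/3}+T^{7/2-16/3}\right)=\Ot(T^{-53/30}).\quad\Box$$

\vskip0.5cm

\par {\bf 6 Absolute continuity.} The noise required in Lemma \ref{hide} will be supplied by the far points of earlier blocks.

\vskip0.5cm

{\it Proof of the equivalence in Theorem {\rm\ref{main}}.} Take durations $T_j=j^{3/5}$ and a large integer $J$.
Put $\delta_j=T_j^{-9/10}$ for $j\ge J/2$ and $\delta_j=0$ for $j<J/2$. Then $\sum_j\delta_j^2\to0$ as $J\to\infty$.
Given a sequence of independent blocks, place the points of the $j$th block at
$$s_j+x\,,\qquad s_j=\Yt_1+\ldots+\Yt_{j-1}\,,$$
where $x$ is the position defined in Section 5. Convert the points to masses by $x\mapsto e^{-x}$, and normalise.
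We do this for two sequences. In the first, all blocks are drawn from $\hat\nu$. In the second, the blocks $j<J$ are drawn from $\hat\nu$ and the blocks
$j\ge J$ from $\nu$. Denote the two laws of frequencies by $P_1$ and $P_2$.

\par In the first sequence the common shift $\beta$ disappears under normalisation. So Lemma \ref{jitter}(i) shows that $P_1$ tends to $P_{\hat\nu}$
in total variation as $J\to\infty$. By Lemma \ref{jitter}(ii), $P_2\ll P_\nu$ for every large $J$.
We shall prove that the total variation distance between $P_1$ and $P_2$ tends to $0$.

\par By Lemma \ref{far}, at a total cost $o(1)$ we may replace the far points of all blocks $i\ge J/2$ by independent Poisson processes.
Given $(\Yt_i)$, their union is a Poisson process with an intensity $\mu(x)$ which is the same function of $(\Yt_i)$ in both models.
The $i$th block contributes exactly $T_i$ to $\mu(x)$ for $x$ to the right of the window $s_i+W_i$.

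\par With probability $1-o(1)$ we have $|\Yt_i-mT_i|\le H_i$ for all $i\ge J/2$. For large $J$, the window $s_j+W_j$ then lies
to the right of all the windows $s_i+W_i$ with $J/2\le i\le j-2$. Hence no point is covered by more than two of these windows, and for $j\ge J$
$$\mu(x)\ge\sum_{j/2\le i\le j-2}T_i\ge cj^{8/5}\qquad\mbox{on }s_j+W_j\,.$$
Consequently, if $\sigma_j=c'j^{8/5}=c'T_j^{8/3}$ with $c'$ small, the function
$$\mu_0=\mu-\sum_{j\ge J}\sigma_j\,1_{s_j+W_j}$$
is nonnegative on this event.

\par Up to an error $o(1)$, both configurations can therefore be produced by one and the same procedure from the following independent inputs:
\begin{itemize}
\item the blocks $j<J/2$, and the pairs $(\Yt_j,\Theta_j)$ for $J/2\le j<J$;
\item the pairs $(\Yt_j,\ \Theta_j\cup N_{\sigma_j})$ for $j\ge J$.
\end{itemize}
The procedure shifts the $j$th set by $s_j$, takes the union, and adds a Poisson process with intensity $\max(\mu_0,0)$.
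The inputs of the first kind have the same law in both models. Squared Hellinger distance is subadditive over products, so by Lemma \ref{hide}
the inputs of the second kind are at squared distance at most
$$C\sum_{j\ge J}T_j^{-53/30}\log^Cj=C\sum_{j\ge J}j^{-53/50}\log^Cj\ \longrightarrow\ 0.$$
Thus $P_1$ and $P_2$ merge in total variation.

\par If now a set is null for $P_\nu$, it is null for $P_2$ for every large $J$, hence it is null for $P_{\hat\nu}$.
Exchanging the roles of $\nu$ and $\hat\nu$ completes the proof. $\Box$

\vskip0.5cm

\par {\small The theorem concerns L\'evy densities with the singularity $1/y$. The balance between signal and noise is different for finite
L\'evy measures, to which the Ewens formula belongs, and for other slowly varying tails such as those in \cite{BG}.
We make no claim about these cases. In particular, we do not know whether two distinct stick-breaking laws always lead to singular frequencies.}

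\end{document}
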